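\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fpbar}{\bar{\FF}_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Realizing Automorphism Groups of Endomorphisms of $\mathbb{P}^1(\bar{\mathbb{F}}_p)$ by Weighting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The M\"obius transformations commuting with a rational map of degree at least $2$ form a finite group. Cai, Hutz, Mayer, and Weinreich proved that every finite subgroup of $\PGL_2(\Fpbar)$ arises in this way, by working through the classification of these subgroups. We give a short proof in which one formula serves for all groups and all primes. It uses partial fractions and the pigeonhole principle, and needs no classification, invariant theory, or computer calculation. The same argument realizes any finite subgroup $\Gamma$ of $\PGL_2$, over any algebraically closed field, by a map of degree less than $3|\Gamma|$.
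\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, and let $f \in K(z)$ be a dynamical system on $\PP^1(K)$, that is, a rational map of degree at least $2$. For $\sigma \in \PGL_2(K)$, write $f^\sigma = \sigma^{-1} \circ f \circ \sigma$. The \emph{automorphism group} of $f$ is the finite group
$$\Aut(f) = \{\sigma \in \PGL_2(K) : f^\sigma = f\}.$$
Given a finite subgroup $\Gamma$ of $\PGL_2(K)$, the \emph{realizability problem} asks for a dynamical system whose automorphism group is exactly $\Gamma$. The purpose of this article is to give a short proof of the following theorem.

\begin{thm}[Cai--Hutz--Mayer--Weinreich {\cite[Theorem 1.1]{CHMW}}] \label{thm_main}
Let $p$ be a prime and let $\Gamma$ be a finite subgroup of $\PGL_2(\Fpbar)$. Then $\Aut(f) = \Gamma$ for some $f \in \Fpbar(z)$ of degree at least $2$.
\end{thm}

We first recall how the problem has been approached. Over $\CC$, Klein \cite{Klein} and Doyle--McMullen \cite{DM} built maps commuting with $\Gamma$ out of invariant polynomials, and de Faria--Hutz \cite{dFH} list a map with exact automorphism group $\Gamma$ for each type of finite subgroup. In characteristic $p$ there are many more subgroups; see Faber \cite{Faber}. The proof of Theorem \ref{thm_main} in \cite{CHMW} divides them into eleven cases. It finds maps by direct construction, by modular invariant theory, or by reduction from characteristic $0$, and then excludes extra automorphisms in each case, sometimes by computer.

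We prescribe the fixed points and their multipliers instead. All cases are then covered by one construction.

\begin{thm} \label{thm_construction}
Let $\Gamma$ be a finite subgroup of $\PGL_2(K)$. Let $S \subset \PP^1(K)$ be a finite union of $\Gamma$-orbits such that
\begin{enumerate}
    \item \label{hyp_size} $|S| > 2|\Gamma|$, and
    \item \label{hyp_orbit} the cardinality of some orbit in $S$ is nonzero in $K$.
\end{enumerate}
Then there is a function $w \colon S \to K^\times$ with $\sum_{a \in S} w(a) = 1$ such that $w(a) = w(b)$ if and only if $a$ and $b$ lie in the same orbit. For any such $w$, the map
\begin{equation} \label{eq_map}
    f(z) = z - \Bigg( \sum_{a \in S \setminus \{\infty\}} \frac{w(a)}{z-a} \Bigg)^{-1}
\end{equation}
has degree $|S| - 1$ and satisfies $\Aut(f) = \Gamma$.
\end{thm}

Theorem \ref{thm_main} follows by taking $S = \PP^1(\FF_q)$ for a large enough $q$. Another choice of $S$ works over every algebraically closed field and controls the degree.

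\begin{thm} \label{thm_degree}
Let $K$ be any algebraically closed field and let $\Gamma$ be a finite subgroup of $\PGL_2(K)$. There is a divisor $m$ of $|\Gamma|$ such that, for each $k \geq 2$, some dynamical system of degree $k|\Gamma| + m - 1$ has automorphism group $\Gamma$. In particular, $\Gamma$ is realized in degree less than $3|\Gamma|$.
\end{thm}

The normal form \eqref{eq_map} is not new. The numbers $w(a)$ are the holomorphic indices of the fixed points, and $\sum w(a) = 1$ is the classical fixed point formula \cite[\S 12]{MilnorBook}. Fujimura--Taniguchi \cite{FT} use fixed points and indices as parameters for complex rational maps, and an algebraic version appears in Zhang \cite[Proposition 2.1]{Zhang}. Milnor \cite[\S 5]{MilnorQuad} observed that the automorphisms of a complex quadratic map with three fixed points are the permutations of those points that preserve multipliers. The action of automorphisms on fixed points is also used to compute or bound automorphism groups in \cite{FMV} and \cite{CHMW}. Our contribution is the choice of $S$ and $w$, together with the counting argument that excludes extra automorphisms. We prove everything that we use.

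For many groups, \cite{CHMW} also finds a realization of minimal degree, and that paper describes the automorphism locus in degree $2$. Those results are separate from Theorem \ref{thm_main}, and we do not revisit them.

The article is organized as follows. Section \ref{sect_realizable} contains the complete proofs of Theorems \ref{thm_construction} and \ref{thm_main}. In Section \ref{sect_further}, we prove Theorem \ref{thm_degree} and give examples.

\section{Realizability} \label{sect_realizable}

The plan is to turn the realizability problem into a problem about finite sets. We show that a set of points with suitable weights determines a map with the same symmetries, and then we choose weights whose symmetry group is $\Gamma$.

We write $\Fix(f)$ for the set of fixed points of $f$ in $\PP^1(K)$. The \emph{multiplier} of a finite fixed point $a$ is $f'(a)$, and the multiplier of a fixed point at $\infty$ is computed in the coordinate $1/z$. By the chain rule, $\sigma$ carries the fixed points of $f^\sigma$ bijectively to those of $f$, preserving multipliers.

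\subsection{From weighted sets to rational maps and back}

\begin{defn}
A \emph{weighted set} $(S,w)$ is a finite set $S \subset \PP^1(K)$ of at least three points, together with a function $w \colon S \to K^\times$ such that $\sum_{a \in S} w(a) = 1$.
\end{defn}

\begin{lem} \label{lem_weights}
Let $(S,w)$ be a weighted set. There is a unique rational map $f$ such that $\Fix(f) = S$ and the multiplier at each $a \in S$ is $1 - 1/w(a)$. It is given by \eqref{eq_map}, it has degree $|S|-1$, and
\begin{equation} \label{eq_aut}
    \Aut(f) = \{\sigma \in \PGL_2(K) : \sigma(S) = S \text{ and } w \circ \sigma = w\}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Uniqueness.} Given such an $f$, let $h(z) = z - f(z)$. The finite zeros of $h$ are the points $a \in S \setminus \{\infty\}$, and $h'(a) = 1/w(a)$. So the finite poles of $1/h$ are simple, with residues $w(a)$. Also, $h$ has a pole at $\infty$, since otherwise $f(z) = z + O(1)$ would fix $\infty$ with multiplier $1$. Thus $1/h$ vanishes at $\infty$, and its partial fraction expansion is the sum in \eqref{eq_map}.

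\emph{Existence.} After a conjugation, we may assume that $\infty \notin S$. Let $d = |S| - 1$, and put
$$P(z) = \prod_{a \in S} (z-a), \qquad Q(z) = \sum_{a \in S} w(a) \frac{P(z)}{z-a}, \qquad f = z - \frac{P}{Q} = \frac{zQ - P}{Q}.$$
The weights sum to $1$, so $Q$ is monic of degree $d$ and $\deg(zQ - P) \leq d$. For $a \in S$ we have $Q(a) = w(a)P'(a) \neq 0$, so $Q$ is coprime to $P$, and hence to $zQ - P$. Therefore $f$ has degree $d$ and does not fix $\infty$. Its fixed points are the roots $a$ of $P$, with multipliers
$$f'(a) = 1 - \frac{P'(a)}{Q(a)} = 1 - \frac{1}{w(a)}.$$

\emph{Automorphisms.} By uniqueness, $f^\sigma$ is the map attached to the weighted set $(\sigma^{-1}(S), w \circ \sigma)$. A weighted set can be read off from the fixed points and multipliers of its map, so $f^\sigma = f$ if and only if $(\sigma^{-1}(S), w \circ \sigma) = (S,w)$.
\end{proof}

\subsection{Realizing an arbitrary finite subgroup}

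\begin{proof}[Proof of Theorem \ref{thm_construction}]
Let $O$ be an orbit as in \eqref{hyp_orbit}. Give the other orbits in $S$ distinct nonzero weights, and give $O$ the weight $c$; each point receives the weight of its orbit. The sum of the weights over $S$ is $|O|\,c$ plus a constant, so it vanishes for just one $c$. As $K$ is infinite, we can choose $c$ to be nonzero, different from the other weights, and such that the sum is nonzero. Dividing all weights by the sum gives a function $w$ as required.

For any such $w$, Lemma \ref{lem_weights} shows that $f$ has degree $|S| - 1 \geq 2$, and that $\Aut(f)$ consists of the $\sigma$ that map each $\Gamma$-orbit in $S$ to itself. In particular, $\Gamma \subseteq \Aut(f)$. Conversely, let $\sigma \in \Aut(f)$. For each $a \in S$, choose $\gamma_a \in \Gamma$ with $\sigma(a) = \gamma_a(a)$. Since $|S| > 2|\Gamma|$, some $\gamma \in \Gamma$ is chosen for three different points. Two M\"obius transformations that agree at three points are equal, so $\sigma = \gamma \in \Gamma$.
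\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $\Gamma$ is finite, it lies in $\PGL_2(\FF_q)$ for some power $q$ of $p$, and we may enlarge $\FF_q$ so that $q \geq 2|\Gamma|$. Then $S = \PP^1(\FF_q)$ is a union of $\Gamma$-orbits with $q + 1 > 2|\Gamma|$ points. As $p$ does not divide $q+1$, one of these orbits has cardinality prime to $p$. Theorem \ref{thm_construction} now gives a map $f$ of degree $q$ with $\Aut(f) = \Gamma$.
\end{proof}

\section{Degrees and examples} \label{sect_further}

\subsection{Realizations of small degree}
When $K$ is larger than $\Fpbar$, the group $\Gamma$ need not be defined over a finite field. We find the orbit needed for \eqref{hyp_orbit} from a Sylow subgroup instead.

\begin{proof}[Proof of Theorem \ref{thm_degree}]
We first find an orbit $O$ whose cardinality is nonzero in $K$. In characteristic $0$, any orbit will do. In characteristic $p$, let $H$ be a Sylow $p$-subgroup of $\Gamma$. We claim that $H$ fixes a point. This is clear if $H$ is trivial, so suppose it is not, and let $\tau$ be an element of order $p$ in its center. If $\tau$ had two fixed points, it would be conjugate to $z \mapsto \lambda z$ with $\lambda^p = 1$, which forces $\lambda = 1$. So $\tau$ has exactly one fixed point, and $H$ fixes this point because it commutes with $\tau$. Let $O$ be the $\Gamma$-orbit of a point fixed by $H$. Then $|O|$ divides $[\Gamma : H]$, so it is prime to $p$.

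Let $m = |O|$, a divisor of $|\Gamma|$. Each nonidentity element of $\Gamma$ fixes at most two points, so all but finitely many orbits have cardinality $|\Gamma|$. Let $S$ be the union of $O$ and $k$ further orbits of that cardinality. Then $|S| = k|\Gamma| + m > 2|\Gamma|$, and Theorem \ref{thm_construction} applies. For $k = 2$, the degree is at most $3|\Gamma| - 1$.
\end{proof}

\begin{rmk}
No bound of smaller order in $|\Gamma|$ is possible. For odd $q$, the group $\PSL_2(\FF_q)$ has order $\frac12(q^3 - q)$, and its minimal degree of realization is $\frac12(q^3 - 2q^2 + q + 2)$ by \cite{CHMW}.
\end{rmk}

\subsection{Examples}

\begin{exmp}
Give every point of $\PP^1(\FF_q)$ the weight $1$. Since $\sum_{a \in \FF_q} 1/(z-a) = -1/(z^q - z)$, formula \eqref{eq_map} gives $f(z) = z^q$, and \eqref{eq_aut} recovers the fact that its automorphism group is $\PGL_2(\FF_q)$. The maps in our proof of Theorem \ref{thm_main} are thus deformations of Frobenius, with the same fixed points and with multipliers that tell the $\Gamma$-orbits apart.
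\end{exmp}

\begin{exmp}
Let $p = 2$ and let $\Gamma$ be generated by $z \mapsto z+1$. Take $q = 4$, and let $\omega^2 + \omega + 1 = 0$. Give the orbits $\{\infty\}$, $\{0,1\}$, $\{\omega, \omega^2\}$ the weights $1$, $\omega$, $\omega^2$, respectively. The resulting map with automorphism group $\Gamma$ is
$$f(z) = z - \left( \frac{\omega}{z^2+z} + \frac{\omega^2}{z^2+z+1} \right)^{-1} = z + \frac{z^4+z}{z^2+z+\omega}.$$
\end{exmp}

\begin{rmk}
Klein's construction attaches to a binary form $F$ the map $[-\partial F/\partial y : \partial F/\partial x]$. Suppose that $F = \prod_a (x - ay)^{n_a}$ has degree $N$, where $N$ and all the $n_a$ are nonzero in $K$. By Euler's identity, Klein's map is then \eqref{eq_map} with $w(a) = n_a/N$. In characteristic $p$, such weights lie in $\FF_p^\times$, so they can separate at most $p-1$ orbits. Allowing arbitrary weights in $K^\times$ removes this restriction, and this is what makes a uniform proof possible.
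\end{rmk}

\end{document}
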